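\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\fp{\mathfrak{p}}
\def\fP{\mathfrak{P}}
\def\N{\mathrm{N}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\Mat{\operatorname{Mat}}
\def\tr{\operatorname{tr}}
\def\Frob{\operatorname{Frob}}
\def\rad{\operatorname{rad}}
\def\sw{\operatorname{sw}}
\def\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharper conductor bounds in Serre's open image theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of conductor $N_E$ without complex multiplication. Assuming the generalized Riemann hypothesis, we show that the mod $\ell$ Galois representation of $E$ is surjective for all primes $\ell>9\log\rad(2N_E)+60$. The best previous bound was $446\log\rad(2N_E)+2254$. Up to a factor $2^{k-1}$, our bound holds for the product of any $k$ nonsurjective primes exceeding $37$. Over an arbitrary number field, we obtain an effective linear bound whose slope is an absolute constant, and a polylogarithmic bound for the product of all nonsurjective primes.
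\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n_K$ and absolute discriminant $d_K$, and put $G_K\coloneqq\Gal(\overline{\Q}/K)$. For an elliptic curve $E/K$ and a prime number $\ell$, the action of $G_K$ on the $\ell$-torsion and on the $\ell$-adic Tate module of $E$ defines representations
\[
\bar\rho_{E,\ell}\colon G_K\longrightarrow\GL_2(\F_\ell)
\quad\text{and}\quad
\rho_{E,\ell}\colon G_K\longrightarrow\GL_2(\Z_\ell).
\]
At a prime $\fp\nmid\ell$ of good reduction they are unramified, and $a_\fp(E)\coloneqq\tr\rho_{E,\ell}(\Frob_\fp)$ is an integer, independent of $\ell$, of absolute value at most $2\sqrt{\N\fp}$.

Suppose that $E$ has no complex multiplication (CM) over $\overline{\Q}$, and call $\ell$ \emph{nonsurjective} if $\bar\rho_{E,\ell}$ is not onto. Serre \cite{Se1972} proved that there are only finitely many such primes. We write $c(E)$ for the largest of them and $A(E)$ for their product, both taken to be $1$ if there are none. Serre's uniformity question asks whether $c(E)\le37$ whenever $K=\Q$. While it remains open, one looks for bounds in terms of invariants of $E$. Unconditional bounds were given in terms of the height by Masser and W\"ustholz \cite{MW1993}, and over $\Q$ in terms of the conductor by Kraus \cite{Kr1995} and Cojocaru \cite{Co2005}. The latter bounds are polynomial in the conductor.

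Let $N_E$ be the norm of the conductor of $E$ and let $R_E$ be the product of the norms of the primes of bad reduction. Over $\Q$ we have $R_E=\rad(N_E)$, where $\rad n\coloneqq\prod_{p\mid n}p$. Assume the generalized Riemann hypothesis (GRH) for Dedekind zeta functions. For $K=\Q$, Serre \cite{Se1981} showed that $c(E)\ll\log N_E\,(\log\log N_E)^3$. Larson and Vaintrob \cite{LV2} extended this to every $K$, and also proved that
\begin{equation}\label{eq:LV}
c(E)\ll_K 1+\log N_E
\quad\text{and}\quad
A(E)\ll_K 4^{a_E}(1+\log N_E)^{14},
\end{equation}
where $a_E$ is the number of primes of additive reduction. The constants in \eqref{eq:LV} are ineffective. The first explicit linear bound over $\Q$ is due to Mayle and Wang \cite[Theorem 1]{MW2024}, who obtained
\[
c(E)\le964\log\rad(2N_E)+5760.
\]
Chen and Swidinsky \cite{CS} lowered the right-hand side to $446\log\rad(2N_E)+2254$. Our main result divides the leading constant by almost fifty, and controls all nonsurjective primes at once.

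\begin{theorem}\label{thm:main}
Assume GRH, and let $E/\Q$ be an elliptic curve without CM. Then
\[
c(E)\le 9\log\rad(2N_E)+60.
\]
More generally, if $k\geq1$ and $\ell_1,\dots,\ell_k$ are distinct nonsurjective primes greater than $37$, then
\begin{equation}\label{eq:product}
\ell_1\cdots\ell_k\le2^{k-1}\bigl(9\log\rad(2N_E)+60\bigr).
\end{equation}
\end{theorem}

Since $2^k\ll_\varepsilon(\ell_1\cdots\ell_k)^\varepsilon$, it follows that $A(E)\ll_\varepsilon(\log\rad(2N_E))^{1+\varepsilon}$ over $\Q$.

Mayle and Wang asked whether their theorem extends to number fields. For $K/\Q$ Galois, Rodrigues, Banerjee, Kishore, and Mallick \cite{RBKM} recently treated the primes for which the image normalizes a nonsplit Cartan subgroup, with a slope exceeding $1000\,n_K$. We treat all fields and all nonsurjective primes, with a slope that does not depend on the field.

\begin{theorem}\label{thm:nf}
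Assume GRH. Let $K$ be a number field and let $\varepsilon>0$. There are effectively computable constants $B_K$ and $B_{K,\varepsilon}$ such that every elliptic curve $E/K$ without CM satisfies
\[
c(E)\le650\log R_E+B_K
\quad\text{and}\quad
A(E)\le B_{K,\varepsilon}(\log2R_E)^{3+\varepsilon}.
\]
\end{theorem}

Thus the first bound in \eqref{eq:LV} becomes effective, and the second loses its factor $4^{a_E}$. Theorem \ref{thm:nf} rests on an effective form of Faltings's isogeny theorem. For a finite set $S$ of primes of $K$ and a finite extension $K'/K$, put
\[
L_S(K')\coloneqq\log d_{K'}+\sum_{\fP}\log\N\fP,
\]
where $\fP$ runs over the primes of $K'$ above $S$.

\begin{theorem}\label{thm:isog}
Assume GRH. Let $E_1/K$ and $E_2/K$ be elliptic curves that are not $K$-isogenous, where $E_1$ has no CM. Let $S$ be a finite set of primes containing those above $2$ and those of bad reduction for either curve. Then $a_\fp(E_1)\ne a_\fp(E_2)$ for some $\fp\notin S$ with
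\[
\N\fp\le54^2\bigl(L_S(K)+4n_K\bigr)^2.
\]
If $E_2$ has CM defined over $K$, then $54$ may be replaced by $27$.
\end{theorem}

Over $\Q$ this reads $p\le(54\log\rad(2N_{E_1}N_{E_2})+216)^2$. The corresponding slope is $482$ in \cite[Theorem 2]{MW2024}, and $124$ or $223$, under additional hypotheses, in \cite{CS}.

Like Serre \cite{Se1981}, we look for a small prime whose Frobenius trace is nonzero and divisible by $\ell$. In \cite{MW2024,CS}, this prime comes from applying the Chebotarev bound of Bach and Sorenson \cite{BS1996} to a field of large degree. For Theorem \ref{thm:main}, we instead apply the explicit formula to one class function, which for $k=1$ involves Artin $L$-functions of total degree only $8$. The principle of choosing a class function with small Fourier transform is due to Bella\"iche \cite{Be2016}. For Theorem \ref{thm:isog}, we combine the Faltings--Serre method with an observation of Livn\'e \cite{Li1987}, and then shrink the resulting group by means of a maximal isotropic ideal.

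In \S\ref{sec:images} we collect the known restrictions on the image of $\bar\rho_{E,\ell}$. The analytic input is developed in \S\ref{sec:cheb}, and Theorem \ref{thm:isog} is proved in \S\ref{sec:isog}. The remaining proofs and an example occupy \S\ref{sec:main}.

We end with two remarks. First, a zero-free half-plane can take the place of GRH.

\begin{theorem}\label{thm:theta}
Let $\frac12\le\theta<1$, and suppose that no Dedekind zeta function has a zero with $\Re s>\theta$. Then every elliptic curve $E/K$ without CM satisfies $c(E)\le B_{K,\theta}(\log2R_E)^{1/(2-2\theta)}$, where $B_{K,\theta}$ is effectively computable.
\end{theorem}

The main theorem of a recent preprint of Liu \cite{Liu}, which follows \cite{OAI} and work of Cureton and Thorner, gives this hypothesis with $\theta=7/8$. Granting that theorem, $c(E)\ll_K(\log2R_E)^4$ holds unconditionally over every number field. Nothing else in this paper uses these preprints.

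Second, we do not answer the uniformity question, and over $\Q$ we do not obtain $c(E)=o(\log N_E)$. The prime that we construct is inert in a quadratic field attached to $\ell$. To reach $o(\log N_E)$ along these lines, one would apparently have to improve the order of magnitude of the GRH bound for the least quadratic nonresidue.

\section{Known restrictions on the image}\label{sec:images}

We say that an odd prime $\ell$ is of \emph{normalizer type} for $E/K$ if the image of $\bar\rho_{E,\ell}$ lies in the normalizer $\mathcal C^+$ of a Cartan subgroup $\mathcal C$, but not in $\mathcal C$. The quotient $\mathcal C^+/\mathcal C$ then defines a nontrivial character $\epsilon_\ell\colon G_K\to\{\pm1\}$. All matrices in $\mathcal C^+\setminus\mathcal C$ have trace zero, so
\begin{equation}\label{eq:trace0}
\epsilon_\ell(\sigma)=-1\quad\Longrightarrow\quad\tr\bar\rho_{E,\ell}(\sigma)=0.
\end{equation}

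\begin{theorem}\label{thm:overQ}
Let $E/\Q$ be an elliptic curve without CM that has a nonsurjective prime $\ell>37$.
\begin{enumerate}
\item The prime $\ell$ is of normalizer type, for a nonsplit Cartan subgroup.
\item The image of $\bar\rho_{E,2}$ contains an element of order $3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) combines work of Serre \cite{Se1972,Se1981}, Mazur \cite{Ma1978}, and Bilu, Parent, and Rebolledo \cite{BPR}; see \cite[\S2]{MW2024}. By Lemos \cite[Theorem 1.1]{Le2019}, a curve over $\Q$ without CM that has a nontrivial rational cyclic isogeny has no nonsurjective prime above $37$. Hence $E$ has no rational point of order $2$, which gives (2).
\end{proof}

Over number fields we use the following result of Larson and Vaintrob. Here $\chi_\ell$ denotes the mod $\ell$ cyclotomic character.

\begin{theorem}\label{thm:LV}
There is an effectively computable $b_K$ such that, for every elliptic curve $E/K$ without CM and every nonsurjective prime $\ell>b_K$, one of the following holds.
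\begin{enumerate}
\item\label{it:norm} The prime $\ell$ is of normalizer type.
\item\label{it:cm} There is an elliptic curve $E'/K$ with CM defined over $K$ such that $\bar\rho_{E,\ell}\otimes\overline{\F}_\ell$ and $\bar\rho_{E',\ell}\otimes\overline{\F}_\ell$ have one-dimensional constituents $\psi$ and $\psi'$ with $\psi^{12}=\psi'^{12}$.
\item\label{it:two} We have $\ell\equiv3\pmod4$, and $\bar\rho_{E,\ell}$ has a constituent $\psi\colon G_K\to\F_\ell^\times$ with $\psi^{12}=\chi_\ell^6$.
\end{enumerate}
Under GRH, case \eqref{it:two} does not occur, and the curve $E'$ in \eqref{it:cm} can be taken independent of $\ell$.
\end{theorem}
\begin{proof}
See \cite[Theorem 1]{LV1} and \cite[\S2 and \S4.1]{LV2}.
\end{proof}

Twisting $E'$ multiplies $\psi'$ by a character of order dividing $12$. We may therefore fix one curve for each of the finitely many possible invariants $j(E')\in K$, and take $E'$ from this computable list.

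\section{An effective Chebotarev theorem for class functions}\label{sec:cheb}

In this section, characters are those of complex representations with finite image. A character is \emph{monomial} if it is induced from a character of degree one. Its Artin $L$-function is then a Hecke $L$-function, and GRH places all nontrivial zeros on the critical line. For a finite set $S$ of primes, put
\[
W_S\coloneqq\sum_{\fp\in S}\Bigl(4+\frac2e\log\N\fp\Bigr).
\]
The weight used in the next proof is a variant of the one in \cite{BS1996}.

\begin{proposition}\label{prop:explicit}
Assume GRH. Let $\alpha$ and $\beta$ be sums of monomial characters of $G_K$ with $\alpha(1)=\beta(1)$. Suppose that $\varphi\coloneqq\alpha+\beta$ is real and nonnegative, and that the trivial character occurs in $\alpha$ but not in $\beta$. Put
\[
n\coloneqq\varphi(1)n_K,\qquad
\mathcal L\coloneqq\log\bigl(d_K^{\varphi(1)}\N\mathfrak f(\varphi)\bigr),\qquad
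M\coloneqq\max|\alpha-\beta|,
\]
where $\mathfrak f(\varphi)$ is the Artin conductor. Let $S$ be a finite set of primes containing those that divide $\mathfrak f(\varphi)$, and let $y\ge25$. If $\alpha-\beta$ vanishes at $\Frob_\fp^j$ whenever $\fp\notin S$, $j\geq 1$, and $\N\fp^j<y^2$, then
\begin{equation}\label{eq:explicit}
y\le\frac98(\mathcal L-1.37n)+8.4+\frac9{4y}(2.1n+MW_S).
\end{equation}
\end{proposition}
\begin{proof}
Let $w(t)\coloneqq y^{-1}t^{1/2}\min(\log t,\log(y^2/t))$ for $1\le t\le y^2$, and $w(t)\coloneqq0$ otherwise. Its Mellin transform is the entire function
\[
\Phi(s)=\frac1y\left(\frac{y^{s+1/2}-1}{s+1/2}\right)^2.
\]
Let $\delta\ge1$ be the multiplicity of the trivial character in $\alpha$. Mellin inversion and a shift of the contour to the left give the explicit formula
\begin{equation}\label{eq:formula}
\sum_{\fp}\sum_{j\ge1}(\alpha-\beta)(\Frob_\fp^j)\,w(\N\fp^j)\log\N\fp
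=\delta\Phi(1)-\sum_{L(z,\alpha)=0}\Phi(z)+\sum_{L(z,\beta)=0}\Phi(z).
\end{equation}
Here $z$ runs over all zeros, trivial ones included, and at a ramified prime the character value is averaged over a coset of inertia.

Only primes in $S$ contribute on the left. We have $w(t)\le ue^{-u/2}$ with $u=\log(y^2/t)$. On $u\geq0$ this function is unimodal, with maximum $2/e$ and integral $4$. Its sum over a progression of step $\log\N\fp$ is therefore at most $2/e+4/\log\N\fp$. So the left side of \eqref{eq:formula} has absolute value at most $MW_S$.

As $\Phi\ge0$ on the real line, the trivial zeros of $L(s,\beta)$ can be ignored when bounding $\delta\Phi(1)$ from above. Those of $L(s,\alpha)$ lie at $0,-1,-2,\dots$ and have order at most $n/2$. They contribute at most
\[
\frac n2\Bigl(4+\frac1y\sum_{j\ge1}(j-\tfrac12)^{-2}\Bigr)=\frac n2\Bigl(4+\frac{\pi^2}{2y}\Bigr)\le2.1n.
\]

Next, let $Z\coloneqq\sum_z\Re\,(3/2-z)^{-1}$, the sum being over the nontrivial zeros of $L(s,\varphi)$. The gamma factor $\gamma(s)$ of $L(s,\varphi)$ is a product of $n$ factors $\Gamma_{\mathbb R}(s)$ or $\Gamma_{\mathbb R}(s+1)$, where $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. The Hadamard factorization \cite[Theorem 5.6]{IK} gives
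\[
Z=\frac{8\delta}3+\frac{\mathcal L}2+\frac{\gamma'}{\gamma}\Bigl(\frac32\Bigr)+\frac{L'}{L}\Bigl(\frac32,\varphi\Bigr).
\]
The last term is nonpositive because $\varphi\ge0$. Each factor of $\gamma$ contributes at most $\frac12\bigl(\frac{\Gamma'}{\Gamma}(\frac54)-\log\pi\bigr)<-0.685$. Hence
\begin{equation}\label{eq:Z}
Z\le\frac{8\delta}3+\frac12(\mathcal L-1.37n).
\end{equation}

So far GRH has not been used. For $z=\frac12+it$ we have $\Re\,(3/2-z)^{-1}=(1+t^2)^{-1}$ and $|\Phi(z)|\le y^{-1}(y+1)^2(1+t^2)^{-1}$. Therefore \eqref{eq:formula} yields
\[
\frac{4\delta}9\cdot\frac{(y^{3/2}-1)^2}{y}\le\frac{(y+1)^2}{y}Z+2.1n+MW_S.
\]
Multiply by $\frac94y(y+1)^{-2}$, and note that $(y^{3/2}-1)^2(y+1)^{-2}\ge y-2-2y^{-1/2}\ge y-2.4$. With \eqref{eq:Z}, we get
\[
\delta(y-8.4)\le\frac98(\mathcal L-1.37n)+\frac9{4y}(2.1n+MW_S).
\]
Since $\delta\ge1$ and $y>8.4$, this proves \eqref{eq:explicit}.
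\end{proof}

To apply the proposition over extensions of $K$, we need a standard discriminant estimate.

\begin{lemma}\label{lem:disc}
Let $K'/K$ be a finite extension, unramified outside $S$, all of whose ramification indices divide $e_0$. Then $L_S(K')\le[K':K]\bigl(L_S(K)+n_K\log e_0\bigr)$.
\end{lemma}
\begin{proof}
The relative different $\mathfrak D$ satisfies $\log d_{K'}=[K':K]\log d_K+\log\N\mathfrak D$. Moreover $v_\fP(\mathfrak D)+1\le e_\fP+v_\fP(e_0)$, where $e_\fP$ is the ramification index over $K$ \cite[Theorem III.2.6]{Ne}. Multiply this inequality by $\log\N\fP$ and sum over the primes $\fP$ above $S$.
\end{proof}

\begin{corollary}\label{cor:inert}
Assume GRH. Let $K\subseteq K_1\subseteq K_2$ be number fields with $K_2/K_1$ cyclic of degree $r\in\{2,3\}$. Suppose that $K_2/K$ is unramified outside $S$, and that its ramification indices all divide some $e_0\le96$. Let $D\ge\max(24,\,2(r-1)[K_1:K])$. Then some prime $\fP$ of $K_1$, not above $S$, is inert in $K_2$ and satisfies
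\[
\sqrt{\N\fP}\le\tfrac98D\bigl(L_S(K)+4n_K\bigr).
\]
\end{corollary}
\begin{proof}
Let $y$ be the right-hand side, and suppose that no such prime exists. We apply Proposition \ref{prop:explicit} over $K_1$ to the set $S_1$ of primes above $S$. Take $\alpha$ to be $r-1$ copies of the trivial character, and $\beta$ to be the sum of the nontrivial characters of $\Gal(K_2/K_1)$. Then $\alpha+\beta\ge0$, the function $\alpha-\beta$ vanishes at the identity, and $M=r$.

Put $D'\coloneqq2(r-1)[K_1:K]\le D$, so that $n=D'n_K$. The conductor-discriminant formula and Lemma \ref{lem:disc} give
\[
\mathcal L=(r-2)\log d_{K_1}+\log d_{K_2}\le D'\bigl(L_S(K)+n_K\log96\bigr),
\]
and thus $\mathcal L-1.37n\le D(L_S(K)+3.2n_K)$. Since $4/\log2+2/e<6.51$, we also have $MW_{S_1}\le6.51DL_S(K)$. Now \eqref{eq:explicit} gives $y\le y-0.9Dn_K+8.4+13.02$. This is false, because $0.9D\ge21.6$.
\end{proof}

\section{An effective isogeny theorem over number fields}\label{sec:isog}

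\subsection{Representations with even trace}

Livn\'e \cite{Li1987} observed that two-dimensional $2$-adic representations with even traces can be compared on an elementary abelian $2$-group. We show that a group of order $16$ is enough to tell them apart.

\begin{proposition}\label{prop:group}
Let $\Gamma$ be a profinite group, and let $\rho_1,\rho_2\colon\Gamma\to\GL_2(\Z_2)$ be continuous homomorphisms with the same determinant. Suppose that $\tr\rho_1$ and $\tr\rho_2$ are distinct functions with values in $2\Z_2$. Then $\Gamma$ has an elementary abelian $2$-quotient $G$ of order at most $16$, with an element $g\ne1$ such that $\tr\rho_1(\gamma)\ne\tr\rho_2(\gamma)$ for every $\gamma$ mapping to $g$. If $\rho_2$ has abelian image, one can take $|G|\le8$.
\end{proposition}
\begin{proof}
Let $\mathcal A\subseteq\Mat_2(\Z_2)\times\Mat_2(\Z_2)$ be the $\Z_2$-algebra spanned by the image of $\Gamma$. Its rank is at most $2d$, where $d=4$ in general and $d=3$ if $\rho_2$ has abelian image. Let $t_1,t_2\colon\mathcal A\to2\Z_2$ be the two traces, and let $2^m$ be the largest power of $2$ dividing all values of $t_1-t_2$. Then
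\[
\lambda\coloneqq2^{-m}(t_1-t_2)\bmod2
\]
is a nonzero linear map $\mathcal A\to\F_2$ with $\lambda(xx')=\lambda(x'x)$ and $\lambda(1)=0$. Let $\mathcal B$ be the quotient of $\mathcal A$ by the two-sided ideal $\{x:\lambda(x\mathcal A)=0\}$. It is a nonzero $\F_2$-algebra of dimension at most $2d$, on which the pairing $\lambda(xx')$ is nondegenerate.

For $\gamma\in\Gamma$ and $x\in\mathcal A$, the Cayley--Hamilton theorem gives
\[
t_i(\gamma^2x)=t_i(\gamma)t_i(\gamma x)-\det\rho_i(\gamma)\,t_i(x).
\]
All traces are even, so $t_1(\gamma)t_1(\gamma x)\equiv t_2(\gamma)t_2(\gamma x)\pmod{2^{m+1}}$. Hence $\lambda(\gamma^2x)=\lambda(x)$, that is, $\gamma^2=1$ in $\mathcal B$. Thus $\mathcal B$ is a quotient of the group algebra over $\F_2$ of an elementary abelian $2$-group. In particular it is commutative and local, its maximal ideal $\mathfrak m$ has residue field $\F_2$, and all its squares lie in $\F_2$. The last property shows that $\lambda(x^2)=0$ for all $x$.

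Choose an ideal $I$ of $\mathcal B$ that is maximal subject to $I\subseteq I^\perp$. Note that $I^\perp$ is also an ideal. If $I\ne I^\perp$, then there is $x\in I^\perp\setminus I$ with $\mathfrak mx\subseteq I$, and $I+\F_2x$ is a larger isotropic ideal. So $I=I^\perp$. The local ring $\mathcal B/I$ therefore has dimension at most $d$, and has at most $2^{d-1}$ units. Consequently the subgroup $\Gamma'\coloneqq\{\gamma:\gamma-1\in I\}$ has index at most $2^{d-1}$.

Fix $\gamma_0\in\Gamma$ with $\lambda(\gamma_0)=1$. Because $\lambda$ vanishes on $I^2$, the map $\gamma\mapsto\lambda(\gamma_0(\gamma-1))$ is a homomorphism $\Gamma'\to\F_2$. Its kernel $\Gamma''$ contains the kernel of $\Gamma\to\mathcal B^\times$, so $G\coloneqq\Gamma/\Gamma''$ is elementary abelian of order at most $2^d$. On the coset $g\coloneqq\gamma_0\Gamma''$ we have $\lambda=1$, so the traces differ there. Finally, $g\ne1$ since $\lambda(1)=0$.
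\end{proof}

\subsection{Distinguishing two curves}

We identify $\GL_2(\F_2)$ with $S_3$. An element has nonzero trace exactly when it has order $3$.

\begin{proof}[Proof of Theorem \ref{thm:isog}]
Put $\rho_i\coloneqq\rho_{E_i,2}$. If $E_2$ has CM defined over $K$, then $\rho_2$ has abelian image and we set $D\coloneqq24$. Otherwise we set $D\coloneqq48$. We construct a tower $K\subseteq K_1\subseteq K_2$ as in Corollary \ref{cor:inert} such that $\tr\rho_1\ne\tr\rho_2$ at every element of $G_{K_1}\setminus G_{K_2}$. It will lie in the field generated by the $2$-power torsion of the two curves, and so will be unramified outside $S$.

Suppose first that $\tr\rho_1\not\equiv\tr\rho_2\pmod2$, and let $K_2\coloneqq K(E_1[2],E_2[2])$. The group $\Gal(K_2/K)\subseteq S_3\times S_3$ has order dividing $36$ and at most $3D/4$. It contains an element with exactly one component of order $3$. The square of this element generates a subgroup of order $3$, and we let $K_1$ be its fixed field. The traces have different parities on $G_{K_1}\setminus G_{K_2}$, and $4[K_1:K]\le D$.

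Suppose now that $\tr\rho_1\equiv\tr\rho_2\pmod2$. Let $K_0$ be the fixed field of a Sylow $2$-subgroup of $\Gal(K(E_1[2])/K)$. Then $[K_0:K]\in\{1,3\}$, and both traces are even on $G_{K_0}$. Since $E_1$ has no CM, the group $\operatorname{Hom}_{\overline{\Q}}(E_1,E_2)$ has rank at most one, and $G_K$ acts on it through $\{\pm1\}$. The curves therefore remain nonisogenous over the odd-degree extension $K_0$. By Faltings \cite{Fa1983}, the traces are distinct on $G_{K_0}$. Proposition \ref{prop:group} gives an elementary abelian $2$-extension $K_2/K_0$ of degree at most $D/3$ and an involution $g\in\Gal(K_2/K_0)$. Let $K_1$ be the fixed field of $g$. Then $2[K_1:K]\le D$, and the ramification indices of $K_2/K$ divide $6\cdot16=96$.

In both cases, Corollary \ref{cor:inert} yields a prime $\fP$ of $K_1$, not above $S$, with $a_\fP(E_1)\ne a_\fP(E_2)$ and $\sqrt{\N\fP}\le\frac98D(L_S(K)+4n_K)$. Let $\fp$ be the prime of $K$ below $\fP$. The characteristic polynomial of $\Frob_\fp$ determines that of its power $\Frob_\fP$, so $a_\fp(E_1)\ne a_\fp(E_2)$.
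\end{proof}

\section{Bounds on the nonsurjective primes}\label{sec:main}

We prove two lemmas on curves over $\Q$ in \S\ref{sec:aux}, and Theorem \ref{thm:main} in \S\ref{sec:Q}. Theorems \ref{thm:nf} and \ref{thm:theta} are proved in \S\ref{sec:K} and \S\ref{sec:theta}.

\subsection{Quadratic characters and a quartic field}\label{sec:aux}

Let $E/\Q$ be an elliptic curve without CM, and let $\iota\in G_\Q$ be a complex conjugation. The first two parts of the following lemma go back to Serre \cite{Se1972}.

\begin{lemma}\label{lem:eps}
Let $\ell>37$ be a nonsurjective prime.
\begin{enumerate}
\item We have $\epsilon_\ell(\iota)=-1$.
\item The character $\epsilon_\ell$ is unramified at every prime $p\nmid N_E$.
\item If $p\ge5$ and inertia at $p$ has image of order $3$ under $\bar\rho_{E,2}$, then $\epsilon_\ell$ is unramified at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $\bar\rho_{E,\ell}(\iota)$ has eigenvalues $1$ and $-1$, so it lies in no nonsplit Cartan subgroup. This proves (1).

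In (3), the reduction at $p$ is potentially good, because a quadratic twist of a Tate curve has a rational point of order $2$. Inertia thus acts on the $2$-adic Tate module through a cyclic group of order $3$ or $6$, and a quadratic twist makes the order $3$. So in both (2) and (3), after a quadratic twist, which does not change $\epsilon_\ell$, the curve has good reduction over a totally ramified extension $F/\Q_p$ of degree $1$ or $3$. This degree is odd, so it is enough to show that $\epsilon_\ell$ is trivial on the inertia group $I_F$. For $p\ne\ell$, this follows from good reduction.

Let $p=\ell$. The group $\bar\rho_{E,\ell}(I_F)$ has order prime to $\ell$, and so is cyclic. By Raynaud \cite[Corollaire 3.4.4]{Ra1974}, each of its two eigencharacters has the form $\vartheta^{a+b\ell}$ with $0\le a,b\le3$, where $\vartheta$ is a fundamental character of order $\ell^2-1$. Their ratio is $\vartheta^j$ with $|j|\le3(\ell+1)<(\ell^2-1)/2$, so it does not have order $2$. But if $\epsilon_\ell$ were nontrivial on $I_F$, then a generator of $\bar\rho_{E,\ell}(I_F)$ would have trace zero by \eqref{eq:trace0}, and the ratio would have order $2$.
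\end{proof}

Let $\nu\colon G_\Q\to\{\pm1\}$ be the composite of $\bar\rho_{E,2}$ with the sign character of $S_3$. When $\nu(\sigma)=-1$, the trace of $\rho_{E,2}(\sigma)$ is even, so parity cannot show that it is nonzero. The next lemma, which is in the spirit of Serre's method of quartic fields, provides a substitute.

\begin{lemma}\label{lem:quartic}
Suppose that $\bar\rho_{E,2}$ is surjective. Then there is a surjection $\kappa\colon G_\Q\to S_4$, unramified outside $2N_E$ and with sign $\nu$, such that $\tr\rho_{E,2}(\sigma)$ is even and nonzero whenever $\kappa(\sigma)$ is a $4$-cycle.
\end{lemma}
\begin{proof}
The image $G$ of $\rho_{E,2}$ is an extension of $S_3$ by a pro-$2$ group, so it contains an element $\omega$ of order $3$. The ring $\mathcal O\coloneqq\Z_2[\omega]$ is the unramified quadratic extension of $\Z_2$, and we identify the Tate module with $\mathcal O$. Every $g\in G$ is then uniquely of the form
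\[
z\longmapsto a_gz+b_g\bar z\qquad(a_g,b_g\in\mathcal O),
\]
and $\tr g=a_g+\bar a_g$. Call $g$ even or odd according to its sign in $S_3$. If $g$ is even, then $a_g$ is a unit and $2\mid b_g$. If $g$ is odd, then $b_g$ is a unit and $2\mid a_g$.

Since $G$ is open in $\GL_2(\Z_2)$, some odd element has nonzero trace. So there is a largest $m\ge1$ such that $2^m\mid a_g$ for all odd $g$. If $g$ is even and $g'$ is odd, the identity $a_{gg'}=a_ga_{g'}+b_g\bar b_{g'}$ shows that $2^m\mid b_g$.

We now work modulo $2^{m+1}$. Let $\mathcal N$ be the group of maps $z\mapsto az$ and $z\mapsto b\bar z$ with $a,b$ units. Let $U\cong\F_4$ be the group of maps $z\mapsto z+2^mv\bar z$ with $v\in\mathcal O/2\mathcal O=\F_4$. The two kinds of elements of $\mathcal N$ act on $U$ by conjugation as $v\mapsto\bar av$ and $v\mapsto\bar b\bar v$, respectively. By the previous paragraph, $G$ maps into $U\rtimes\mathcal N$. The affine action of this group on the four-element set $U$ defines $\kappa$. Translations and multiplications are even permutations of $\F_4$, while $v\mapsto\bar v$ is a transposition. Hence $\kappa$ has sign $\nu$.

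An odd element $g$ acts as $u\mapsto v+\bar b_g\bar u$, where $v\bar b_g\equiv2^{-m}a_g\pmod2$. The equation for a fixed point is equivalent to
\[
2^{-m}a_g\equiv u\bar b_g+\bar ub_g\pmod 2.
\]
It is solvable exactly when $2^{-m}a_g$ reduces to an element of $\F_2$, that is, when $2^{m+1}\mid\tr g$. Thus an odd element acts as a $4$-cycle if and only if its trace is exactly divisible by $2^m$.

Finally, choose an odd $g$ for which $2^{-m}a_g$ is a unit. At least one of $g$ and $\omega g$ acts as a $4$-cycle, and $\omega$ acts as a $3$-cycle. Therefore $\kappa$ is surjective.
\end{proof}

\subsection{The proof over the rationals}\label{sec:Q}

The exponent of $p$ in the Artin conductor of a representation $V$ is the codimension of the inertia invariants plus the Swan conductor $\sw_p(V)$. The latter depends only on the action of wild inertia. We use three standard facts.
\begin{enumerate}
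\item[(S1)] If $\eta$ has degree one, then $\sw_p(\eta\otimes V)\le\sw_p(V)+\sw_p(\eta)\dim V$.
\item[(S2)] A quadratic character of $G_\Q$ has $\sw_p=0$ for odd $p$. The mean of $\sw_2$ over a finite group of quadratic characters is at most $5/4$, since the four characters of $(\Z/8\Z)^\times$ have Swan conductors $0,1,2,2$.
\item[(S3)] The permutation representation attached to a field of degree at most $4$ has $\sw_2\le8$ and $\sw_3\le3$. Indeed, the bound on the different used in Lemma \ref{lem:disc} gives $\sw_p\le\sum_{\fp\mid p}e_\fp f_\fp v_p(e_\fp)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to prove \eqref{eq:product}, whose case $k=1$ gives the bound on $c(E)$. Put $A\coloneqq\ell_1\cdots\ell_k$ and $L\coloneqq\log\rad(2N_E)$. Let $H$ be the group generated by the characters $\epsilon_{\ell_i}$, and let $h\coloneqq|H|$, so that $2\le h\le2^k$. Suppose, for a contradiction, that
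\begin{equation}\label{eq:contra}
A>\tfrac h2(9L+60).
\end{equation}

\smallskip\noindent\emph{The class function.}
Let $\eta_+$ and $\eta_-$ be the sums of those $\eta\in H$ with $\eta(\iota)=1$ and $\eta(\iota)=-1$, respectively. By Lemma \ref{lem:eps}(1), each has degree $h/2$, and
\[
(\eta_+-\eta_-)(\sigma)=\sum_{\eta\in H}\eta(\iota\sigma)=
\begin{cases}
h&\text{if }\epsilon_{\ell_i}(\sigma)=-1\text{ for all }i,\\
0&\text{otherwise.}
\end{cases}
\]
We distinguish two cases.

\emph{Case 1: $\nu\notin H$ or $\nu(\iota)=1$.} Let $\tau$ be the irreducible character of degree $2$ of $S_3$, composed with $\bar\rho_{E,2}$. Put
\[
g_+\coloneqq1+\nu,\qquad g_-\coloneqq\tau,\qquad y\coloneqq A/2.
\]
On elements of $S_3$ of order $1,2,3$, the function $g_+-g_-$ takes the values $0,0,3$, and $g_++g_-$ takes the values $4,0,1$.

\emph{Case 2: $\nu\in H$ and $\nu(\iota)=-1$.} Then $\bar\rho_{E,2}$ is surjective by Theorem \ref{thm:overQ}(2), so Lemma \ref{lem:quartic} applies. Let $1+\tau'$ be the permutation character of $\kappa$, and put
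\[
g_+\coloneqq1,\qquad g_-\coloneqq\tau',\qquad y\coloneqq A.
\]
Here $g_+-g_-$ is $0$ on transpositions and $2$ on $4$-cycles. On the support of $\eta_+-\eta_-$ we have $\nu=-1$, so no other permutations occur there.

In both cases, define
\[
\alpha\coloneqq\eta_+g_++\eta_-g_-\quad\text{and}\quad\beta\coloneqq\eta_-g_++\eta_+g_-.
\]
These characters have degree $2h$. They are sums of monomial characters, since all irreducible characters of $A_3$, $S_3$, and $S_4$ are monomial. The trivial character occurs in $\eta_+g_+$. It does not occur in $\eta_-g_+$, by the definition of the cases. It does not occur in $\eta_+g_-$ either: $\tau'$ is irreducible, and by Theorem \ref{thm:overQ}(2), $\tau$ is irreducible or a sum of two characters of order $3$. Moreover,
\[
\varphi=\alpha+\beta=(g_++g_-)\sum_{\eta\in H}\eta\ge0
\quad\text{and}\quad
\alpha-\beta=(\eta_+-\eta_-)(g_+-g_-).
\]
In the notation of Proposition \ref{prop:explicit}, we have $n=4h$ and $M\le3h$. By Lemma \ref{lem:eps}(2), $\varphi$ is unramified outside $2N_E$.

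Let $S$ be the set of primes dividing $2N_EA$, and suppose that $(\alpha-\beta)(\Frob_p^j)\ne0$ with $p\notin S$. The trace of $\Frob_p^j$ on the Tate modules away from $p$ is an integer $t$ with $|t|\le2p^{j/2}$. By \eqref{eq:trace0}, $A$ divides $t$. In Case 1 the integer $t$ is odd, and in Case 2 it is even and nonzero. Either way $|t|\ge2y$, so $p^j\ge y^2$. Also, \eqref{eq:contra} gives $y>4.5L+30$. Hence Proposition \ref{prop:explicit} applies.

\smallskip\noindent\emph{The error terms.}
We have $4\le2\log p$ for $p\ge11$, while the positive numbers $4-2\log p$ for $p\le7$ have sum less than $5.4$. Also $\log A\le\log2y\le3.1+y/30$. Thus
\[
W_S\le2.74(L+\log A)+5.4\le2.74L+13.9+0.092y.
\]
Using $y>4.5L+30$, we get
\[
\frac9{4y}(2.1n+MW_S)\le h\Bigl(\frac{18.5L+113}{y}+0.63\Bigr)\le4.75h.
\]
Since $8.4\le4.2h$ and $\frac98\cdot1.37n=6.165h$, inequality \eqref{eq:explicit} now gives
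\begin{equation}\label{eq:y}
y\le\tfrac98\mathcal L+2.8h.
\end{equation}

\smallskip\noindent\emph{The conductor in Case 1.}
Let $p\ge5$ divide $N_E$. The representation with character $\varphi$ factors through a subgroup of $\{\pm1\}^k\times S_3$, so it is tamely ramified at $p$. Inertia acts through a cyclic group of order $1$, $2$, $3$, or $6$, and Lemma \ref{lem:eps}(3) excludes $6$. The nonnegative function $\varphi$ equals $4h$ at the identity and $h$ at elements of order $3$. Its mean over inertia is therefore at least $2h$, and the conductor exponent at $p$ is at most $2h$.

At $p=3$, facts (S1)--(S3) give $\sw_3(\varphi)\le3h$, because $1+\tau$ is the permutation character of a cubic field. The exponent is thus at most $7h$, and it is $0$ if $3\nmid N_E$. At $p=2$, wild inertia maps to a subgroup of $S_3$ of order at most $2$, on which $\tau=1+\nu$. So (S2) gives
\[
\sw_2(\varphi)=2\sum_{\eta\in H}\bigl(\sw_2(\eta)+\sw_2(\eta\nu)\bigr)\le5h,
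\]
and the exponent is at most $9h$. Altogether,
\[
\mathcal L\le h(2L+7\log2+5\log3)\le h(2L+10.35).
\]
By \eqref{eq:y}, we obtain $A=2y\le h(4.5L+28.9)$, which contradicts \eqref{eq:contra}.

\smallskip\noindent\emph{The conductor in Case 2.}
At each $p\mid2N_E$, we bound the codimension of the inertia invariants by $4h$. There is no wild ramification for $p\ge5$, and (S1)--(S3) give $\sw_3(\varphi)\le3h$ and $\sw_2(\varphi)\le8h+5h$. Hence
\[
\mathcal L\le h(4L+13\log2+3\log3)\le h(4L+12.31).
\]
By \eqref{eq:y}, we obtain $A=y\le h(4.5L+16.7)$, which again contradicts \eqref{eq:contra}.
\end{proof}

\subsection{The proof over number fields}\label{sec:K}

All implied constants from here on are effective.

\begin{proof}[Proof of Theorem \ref{thm:nf}]
Let $\ell>b_K$ be nonsurjective. Let $S$ consist of the primes dividing $2\ell$ and the bad primes of $E$ and of the curves $E'$ listed in \S\ref{sec:images}. Then
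\begin{equation}\label{eq:LS}
L_S(K)\le\log R_E+n_K\log\ell+O_K(1).
\end{equation}

Suppose that $\ell$ is of normalizer type, and let $E_2$ be the twist of $E$ by $\epsilon_\ell$. The group $G_K$ acts on $\operatorname{Hom}_{\overline{\Q}}(E,E_2)\cong\Z$ through $\epsilon_\ell\ne1$, so the two curves are not $K$-isogenous. Theorem \ref{thm:isog} gives $\fp\notin S$ with $a_\fp(E)\ne\epsilon_\ell(\Frob_\fp)a_\fp(E)$. By \eqref{eq:trace0}, $a_\fp(E)$ is then a nonzero multiple of $\ell$, and so
\[
\ell\le2\sqrt{\N\fp}\le108\bigl(L_S(K)+4n_K\bigr).
\]

Otherwise we are in case \eqref{it:cm} of Theorem \ref{thm:LV}. The character $\eta_\ell\coloneqq\psi/\psi'$ is unramified outside $S$ and has order dividing $12$. Let $K'/K$ be the extension cut out by $\eta_\ell^2$, whose degree divides $6$. On $G_{K'}$ the character $\eta_\ell$ takes values $\pm1$, and we let $E_2/K'$ be the corresponding twist of $E'$. On $G_{K'}$ we have
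\[
\tr\bar\rho_{E,\ell}=\psi+\chi_\ell\psi^{-1}=\eta_\ell\bigl(\psi'+\chi_\ell\psi'^{-1}\bigr)=\tr\bar\rho_{E_2,\ell}.
\]
Only one of $E$ and $E_2$ has CM, so they are not isogenous. The CM case of Theorem \ref{thm:isog}, applied over $K'$, gives a prime $\fP$ such that $a_\fP(E)-a_\fP(E_2)$ is a nonzero multiple of $\ell$. With Lemma \ref{lem:disc}, we find that
\[
\ell\le4\sqrt{\N\fP}\le108\bigl(L_S(K')+4n_{K'}\bigr)\le648\bigl(L_S(K)+6n_K\bigr).
\]
In both cases \eqref{eq:LS} gives $\ell\le648\log R_E+648n_K\log\ell+O_K(1)$. Since $648n_K\log\ell\le\ell/325+O_K(1)$, the bound on $c(E)$ follows.

To bound $A(E)$, write $A(E)=A_0A_1A_2$. Here $A_0\ll_K1$ collects the primes up to $b_K$, the factor $A_1$ collects the remaining primes of normalizer type, and $A_2$ collects the rest. Let $k_i$ be the number of prime factors of $A_i$. When treating $A_i$, we may assume $k_i\geq 1$, and we define $S$ as above with $A_i$ in place of $\ell$.

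For $A_1$, we average over signs as in \cite[\S4.2]{LV2}. Let $F/K$ be the extension cut out by the characters $\epsilon_\ell$ with $\ell\mid A_1$. Each of them equals $-1$ on half of $\Gal(F/K)$. So there is a $\sigma\in\Gal(F/K)$ for which the primes $\ell\mid A_1$ with $\epsilon_\ell(\sigma)=-1$ have product $A_1'\ge A_1^{1/2}$. Over the fixed field of $\sigma$, all $\epsilon_\ell$ with $\ell\mid A_1'$ become the same nontrivial character. The first argument above, carried out over this field, produces a nonzero trace divisible by $A_1'$. As $[F:K]$ divides $2^{k_1}$, Theorem \ref{thm:isog} and Lemma \ref{lem:disc} give
\[
A_1^{1/2}\ll_K2^{k_1}(\log2R_E+\log A_1).
\]

For $A_2$, one curve $E'$ serves for all $\ell\mid A_2$. The characters $\eta_\ell$ with $\ell\mid A_2$ cut out an abelian extension of degree dividing $12^{k_2}$. Over it, the Frobenius traces of $E$ and $E'$ outside $S$ are congruent modulo $A_2$. In the same way we get
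\[
A_2\ll_K12^{k_2}(\log2R_E+\log A_2).
\]
Finally, $12^{k_i}\log(2A_i)\ll_\delta A_i^\delta$ for every $\delta>0$. Thus $A_1\ll_{K,\varepsilon}(\log2R_E)^{2+\varepsilon/2}$ and $A_2\ll_{K,\varepsilon}(\log2R_E)^{1+\varepsilon/2}$.
\end{proof}

\subsection{A weaker hypothesis}\label{sec:theta}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
In the proof of Proposition \ref{prop:explicit}, GRH entered only after \eqref{eq:Z}. For a zero $z$ with $0<\Re z\le\theta$, we have instead
\[
|\Phi(z)|\le\frac{4y^{2\theta}}{|z+1/2|^2}\le72y^{2\theta}\Re\frac1{3/2-z}.
\]
So \eqref{eq:explicit} is replaced by $y^{2-2\theta}\ll\mathcal L+n+MW_S$. Consequently, Corollary \ref{cor:inert} for $D\le48$ and Theorem \ref{thm:isog} hold with primes of norm $\ll_\theta(L_S(K)+n_K)^{1/(1-\theta)}$. In cases \eqref{it:norm} and \eqref{it:cm} of Theorem \ref{thm:LV}, the argument of \S\ref{sec:K} then gives $\ell\ll_{K,\theta}(\log R_E+\log\ell)^{1/(2-2\theta)}$, which implies the claim.

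It remains to bound $\ell$ in case \eqref{it:two}, for which we adapt an argument of Mazur \cite{Ma1978} and Momose \cite{Mo1995}. Fix a prime $q\equiv1\pmod4$ with $q\nmid d_K$, and assume $\ell>q$. By the modified Corollary \ref{cor:inert}, some prime $\fP\nmid2q\ell$ of $K(\sqrt{-\ell})$ is inert in $K(\sqrt{-\ell},\sqrt q)$ and has norm
\[
P\ll_{K,\theta}(\log\ell)^{1/(1-\theta)}.
\]
The integer $P$ is a square modulo $\ell$. It is not a square modulo $q$, and so is not a perfect square.

Let $\sigma$ be a Frobenius element at $\fP$. The eigenvalues of $\bar\rho_{E,\ell}(\sigma)$ have ratio $\xi=\psi(\sigma)^2/P$, which is a square in $\F_\ell^\times$ with $\xi^6=1$. As $\ell\equiv3\pmod4$, we get $\xi^3=1$. If $E$ has potentially multiplicative reduction at $\fP$, then $\xi=P^{\pm1}$, so $\ell\mid P^3-1$. Otherwise $t\coloneqq\tr\rho_{E,\ell}(\sigma)$ is an integer with $t^2\le4P$ \cite[Theorem 3]{ST1968}, and $t^2\equiv P(2+\xi+\xi^{-1})\pmod\ell$. So $\ell$ divides one of the nonzero integers $t^2-P$ and $t^2-4P$. In all cases $\ell\le P^3$, and hence $\ell\ll_{K,\theta}1$.
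\end{proof}

\subsection{An example}

Mayle and Wang illustrate their theorem with the curve
\[
E\colon y^2=x^3-198450x-27783000,
\]
whose conductor is $2^8\cdot3^5\cdot5^2\cdot7^2$. Under GRH, their bound gives $c(E)\le10914$, and that of Chen and Swidinsky gives $c(E)\le4638$. Theorem \ref{thm:main} gives $c(E)\le9\log210+60<109$.

The product bound also has a concrete consequence. Two nonsurjective primes above $37$ would force $41\cdot43\le2(9\log\rad(2N_E)+60)$, and hence $\log\rad(2N_E)>91$. Under GRH, then, an elliptic curve over $\Q$ without CM and with $\rad(2N_E)\le10^{39}$ has at most one nonsurjective prime above $37$.

\end{document}
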